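\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.6em}{0.6em}\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the stability criterion\\ for rotating gaseous stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin and Wang proved that the axi-symmetric linearized Euler-Poisson system at a
star with Rayleigh stable rotation has an exponential trichotomy, and that the
number of unstable modes is the negative index of a reduced functional on
densities of zero mass. We give a short self-contained proof, based on the
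displacement of the fluid. The quadratic bound on the center space follows from
conservation of energy, and the estimates at the vacuum boundary follow from one
integration by parts. The general theory of linear Hamiltonian PDEs is not used,
and the curvature assumption at the equator is removed.
\end{abstract}

\section{Introduction}

A barotropic gas moving under its own gravity obeys the Euler-Poisson system
\begin{equation}
\begin{cases}
\rho_t+\nabla\cdot(\rho v)=0,\\
\rho(v_t+v\cdot\nabla v)+\nabla P(\rho)=-\rho\nabla V,\\
V=-|x|^{-1}\ast\rho,
\end{cases}
\qquad x\in\mathbb{R}^3. \label{EP}
\end{equation}
We take a pressure law $P\in C^1(0,\infty)$ with $P'>0$ such that
$s^{1-\gamma_0}P'(s)$ has a finite positive limit as $s\to0+$, for some
$\gamma_0\in(\frac65,2)$. Put $\Phi'(\rho)=\int_0^\rho P'(s)s^{-1}ds$, and write
$U_\sigma=|x|^{-1}\ast\sigma$.

In cylindrical coordinates $(r,\theta,z)$, a rotating star is a steady solution
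$(\rho_0(r,z),r\omega_0(r)\mathbf{e}_\theta)$ of (\ref{EP}). The density is
continuous, $\Omega=\{\rho_0>0\}$ is a bounded domain, and for some constant $c_0$
\begin{equation}
\Phi'(\rho_0)=h:=U_{\rho_0}+\int_0^r\omega_0^2(s)s\,ds-c_0
\quad\text{in }\overline{\Omega}. \label{steady}
\end{equation}
Let $R_0=\sup_\Omega r$. We assume that $\omega_0\in C^1[0,R_0]$ and that
\begin{equation}
\rho_0(x)\approx\operatorname{dist}(x,\partial\Omega)^{\frac{1}{\gamma_0-1}}
\quad\text{for }x\in\Omega\text{ near }\partial\Omega. \label{vacuum}
\end{equation}

The unstable modes of non-rotating stars were counted by Lin and Zeng \cite{LZ},
who built for this purpose a theory of separable Hamiltonian PDEs on top of their
memoir \cite{LZmem}. Lin and Wang \cite{LW} applied that theory to rotating stars
and obtained a sharp criterion for axi-symmetric stability. They used it to decide
the turning point principle for two families of slowly rotating stars. The
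criterion has since been applied to polytropes near the critical exponent
\cite{W1}, and its quadratic form underlies the nonlinear stability theory of
\cite{W2}. The trichotomy for non-isentropic stars in \cite{LWZ} is also derived
from \cite{LZ}. Our purpose is to prove the main theorem of \cite{LW} directly.

We keep the notation of \cite{LW}. Set
\[
\beta(r)=\frac{\partial_r(\omega_0r^2)}{r}=2\omega_0+r\omega_0',\qquad
\Upsilon(r)=\frac{\partial_r(\omega_0^2r^4)}{r^3}=2\omega_0\beta .
\]
The rotation is Rayleigh stable if $\Upsilon>0$ on $[0,R_0]$. The spaces
\[
X_1=L^2_{\Phi''(\rho_0)},\quad X=X_1\times L^2_{\rho_0},\quad
Y=(L^2_{\rho_0})^2,\quad\mathbf{X}=X\times Y
\]
are weighted spaces of real axi-symmetric functions on $\Omega$, extended by zero.
Duals are taken in the $L^2$ pairing. Let $u=(\sigma,v_\theta)\in X$ be the
perturbation of density and azimuthal velocity, and $v=(v_r,v_z)\in Y$ that of the
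meridional velocity. The linearized system is
\begin{equation}
\frac{d}{dt}\begin{pmatrix}u\\ v\end{pmatrix}
=\mathbf{JL}\begin{pmatrix}u\\ v\end{pmatrix},\qquad
\mathbf{J}=\begin{pmatrix}0&B\\ -B'&0\end{pmatrix},\quad
\mathbf{L}=\begin{pmatrix}\mathbb{L}&0\\ 0&A\end{pmatrix}, \label{lin}
\end{equation}
where $A=\rho_0:Y\to Y^*$, $\mathbb{L}=\operatorname{diag}(L,A_1):X\to X^*$,
$B=(B_1,B_2)^T:Y^*\supset D(B)\to X$, and
\[
L\sigma=\Phi''(\rho_0)\sigma-U_\sigma,\quad
A_1=\frac{4\omega_0^2\rho_0}{\Upsilon},\quad
B_1p=-\nabla\cdot p,\quad B_2p=-\frac{\beta}{\rho_0}p_r .
\]
The domain of $B$ is given in Section \ref{sec-ham}. On
$X_0=\{\sigma\in X_1\mid\int\sigma\,dx=0\}$ define the reduced functional
\begin{equation}
\langle\mathcal{K}\sigma,\sigma\rangle=\langle L\sigma,\sigma\rangle
+2\pi\int_0^{R_0}\Upsilon(r)\frac{m_\sigma(r)^2}{r\Sigma(r)}\,dr, \label{K}
\end{equation}
where
\[
m_\sigma(r)=\int_0^rs\int_{\mathbb{R}}\sigma(s,z)\,dz\,ds,\qquad
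\Sigma(r)=\int_{\mathbb{R}}\rho_0(r,z)\,dz .
\]
If the star is a ring, the integrand in (\ref{K}) is taken to be zero where
$\Sigma=0$. The negative index $n^-(Q)$ of a quadratic form $Q$ is the supremum of
the dimensions of subspaces on which $Q$ is negative definite. Equivalently, it is
the supremum of the sizes of negative definite Gram matrices $(Q(x_i,x_j))$.

\begin{theorem}\label{main}
Let $\omega_0\in C^1[0,R_0]$, let $\Upsilon>0$ on $[0,R_0]$, and let
(\ref{vacuum}) hold. Then $\mathbf{JL}$ is the generator of a $C^0$ group on
$\mathbf{X}$, and $\mathbf{X}=E^u\oplus E^c\oplus E^s$ with closed subspaces for
which the following hold.

i) The group leaves each of $E^u,E^c,E^s$ invariant.

ii) $E^u$ and $E^s$ are spanned by eigenvectors of $\mathbf{JL}$ with positive and
negative eigenvalues respectively. Moreover $R(B_1)=X_0$, the form $\mathcal{K}$
is bounded on $X_0$, and
\[
\dim E^u=\dim E^s=n^-\big(\mathbb{L}|_{\overline{R(B)}}\big)
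=n^-\big(\mathcal{K}|_{R(B_1)}\big)<\infty .
\]

iii) There is $M>0$ such that
\[
\big\|e^{t\mathbf{JL}}|_{E^c}\big\|\le M(1+t^2)\qquad(t\in\mathbb{R}).
\]
If $E^u\neq\{0\}$ and $\lambda_u>0$ is the least eigenvalue on $E^u$, then
\[
\big\|e^{t\mathbf{JL}}|_{E^s}\big\|\le Me^{-\lambda_ut},\qquad
\big\|e^{-t\mathbf{JL}}|_{E^u}\big\|\le Me^{-\lambda_ut}\qquad(t\ge0).
\]
\end{theorem}

\begin{corollary}
A star as in Theorem \ref{main} is spectrally stable under axi-symmetric
perturbations exactly when $\mathcal{K}\ge0$ on $X_0$.
\end{corollary}

This is Theorem 1.1 of \cite{LW}, without the hypothesis made there that
$\partial\Omega$ is $C^2$ with positive curvature near the equator. The statement
in \cite{LW} introduces $\mathcal{K}$ on all of $X_1$, but it is estimated and
used there only on $X_0$, and it is infinite elsewhere (Remark \ref{rem-mass}).

The proof in \cite{LW} has three main parts, and we replace each by a shorter
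argument.

First, the trichotomy is imported from \cite{LZ}, where growth on $E^c$ is read
off from a block normal form of the generator. We use instead the displacement
$\xi(t)=\int_0^tv$. On $E^c$ its potential energy is nonnegative, and conservation
of energy gives an inequality $\mu^2\lesssim(1+t^2)\mu$ for the size $\mu$ of the
solution.

Second, the boundedness of $\mathcal{K}$ is obtained in \cite{LW} from asymptotics
of $\Sigma$ at the equator and two Hardy inequalities, while $R(B_1)=X_0$ is
obtained separately from an elliptic estimate in \cite{JM}. We get $R(B_1)=X_0$ by
integrating $\nabla\cdot(g^2\rho_0\nabla h)$. The boundedness of $\mathcal{K}$ then
needs no further estimate, because its rotational term is the weighted square norm
of the vertical mean of $\xi_r$. This is why curvature plays no role.

Third, \cite{LW} describes $\overline{R(B)}$ by infinitely many angular momentum
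constraints. We do not need to identify this space, since we compare
$\mathcal{K}$ directly with the potential energy of a displacement.

Several ingredients are known. The functional $\mathcal{K}$ and the idea of
splitting off a vertical mean, applied there to $v_\theta$, are due to \cite{LW}.
Energy principles for displacements are classical \cite{BFKK,LBO}. Counting
unstable modes by a self-adjoint second order operator is the method of \cite{LZ}.
Direct versions of that count appear in \cite[Theorem 2.10]{HZ} and
\cite[Section 3.1]{Isl}, and we claim no novelty for Steps 1--3 of Proposition
\ref{abstract}. Inequality (\ref{HP}) is of the familiar Hardy-Poincar\'e type; see
\cite[Appendix A.3]{HJL} for the ball. Lemma \ref{sections}, which is used tacitly
in \cite{LW}, is Lichtenstein's symmetry theorem \cite{Lich}, and we include the
classical argument by midpoints of chords.

Section \ref{sec-proof} contains the whole proof. We write $a\lesssim b$ if
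$a\le cb$ with a constant depending only on the star (in Section \ref{sec-abs}, on
the operators), and $a\approx b$ if also $b\lesssim a$.

\section{Stability criterion in the Rayleigh stable case}\label{sec-proof}

\subsection{A class of separable Hamiltonian systems}\label{sec-abs}

We use two textbook facts. The sum of a skew-adjoint operator and a bounded
operator generates a $C^0$ group \cite[Chapters 1 and 3]{Pazy}. A densely defined
closed symmetric form that is bounded below is the form of a self-adjoint operator
\cite[Chapter VI]{Kato}, to which the spectral theorem applies.

In this subsection $X,Y$ are arbitrary real Hilbert spaces,
$C:Y\supset D(C)\to X$ is closed and densely defined, and $S=I-G$ with $G$ compact
and self-adjoint on $X$. Suppose that for some $k$
\begin{equation}
|(Gu,C\xi)|\le k\|u\|\|\xi\|\qquad(u\in X,\ \xi\in D(C)). \label{H}
\end{equation}
Define $q(\xi)=(SC\xi,C\xi)$ on $D(C)$, and
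\[
\mathcal{A}(u,v)=(Cv,-C^*Su)\qquad\text{for }v\in D(C),\ Su\in D(C^*).
\]

\begin{proposition}\label{abstract}
$\mathcal{A}$ generates a $C^0$ group, and $X\times Y=E^u\oplus E^c\oplus E^s$ with
closed invariant subspaces. $E^u$ and $E^s$ are spanned by eigenvectors with
positive and negative eigenvalues respectively,
\[
\dim E^u=\dim E^s=n^-(q)=n^-\big(S|_{\overline{R(C)}}\big)<\infty,
\]
and $e^{t\mathcal{A}}$ satisfies the estimates in Theorem \ref{main} iii).
\end{proposition}

\begin{proof}
\emph{Step 1. The group.} By (\ref{H}), $C^*G$ is everywhere defined and bounded.
So $\mathcal{A}$ is a bounded perturbation of the skew-adjoint operator
$(u,v)\mapsto(Cv,-C^*u)$, and it generates a group. The group preserves the bounded
symmetric form
\[
\mathcal{E}\big((u,v),(u',v')\big)=(Su,u')+(v,v'),
\]
because $\mathcal{E}(\mathcal{A}\mathbf{u},\mathbf{u})=0$ for
$\mathbf{u}\in D(\mathcal{A})$.

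\emph{Step 2. The negative directions.} By (\ref{H}),
$q(\xi)\ge\|C\xi\|^2-k\|C\xi\|\|\xi\|$, so
\begin{equation}
\|C\xi\|^2\le2q(\xi)+k^2\|\xi\|^2. \label{garding}
\end{equation}
Thus $q$ is closed and bounded below, and its self-adjoint operator is $T=C^*SC$.
Let $N\subset D(T)$ be the spectral subspace of $T$ for $(-\infty,0)$. Then $q$ is
negative definite on $N$ and nonnegative on $N^\perp\cap D(C)$, whence
$\dim N=n^-(q)$. The Gram matrices of $q$ are those of $S$ on $R(C)$, and negative
definiteness of a matrix is an open condition. Hence
$n^-(q)=n^-(S|_{\overline{R(C)}})$, which is finite because $G$ is compact.

\emph{Step 3. The decomposition.} Take an orthonormal basis of $N$ with
$T\phi_j=-\lambda_j^2\phi_j$, $\lambda_j>0$, and set
$e_j^\pm=(C\phi_j,\pm\lambda_j\phi_j)$. Then
\[
\mathcal{A}e_j^\pm=\pm\lambda_je_j^\pm,\qquad
\mathcal{E}(e_i^\pm,e_j^\pm)=0,\qquad
\mathcal{E}(e_i^+,e_j^-)=-2\lambda_j^2\delta_{ij}.
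\]
Let $E^u=\operatorname{span}\{e_j^+\}$ and $E^s=\operatorname{span}\{e_j^-\}$. The
exponential estimates on these spaces are immediate. Since $\mathcal{E}$ is
nondegenerate on the finite dimensional invariant space $E^u\oplus E^s$, the
$\mathcal{E}$-orthogonal space $E^c$ is a closed invariant complement. Pairing with
$e_j^+-e_j^-=(0,2\lambda_j\phi_j)$ shows that $v\perp N$ whenever $(u,v)\in E^c$.

\emph{Step 4. Growth on $E^c$.} Let $(u(t),v(t))=e^{t\mathcal{A}}\mathbf{u}_0$ with
$\mathbf{u}_0=(u_0,v_0)\in E^c$ of norm one, and put $\xi(t)=\int_0^tv(s)\,ds$. The
first component of the identity
$e^{t\mathcal{A}}\mathbf{u}_0-\mathbf{u}_0=\mathcal{A}\int_0^te^{s\mathcal{A}}\mathbf{u}_0\,ds$
gives $\xi(t)\in D(C)$ and $u(t)=u_0+C\xi(t)$. Conservation of $\mathcal{E}$
therefore reads
\begin{equation}
\|v\|^2+q(\xi)=\|v_0\|^2-2(Su_0,C\xi). \label{energy}
\end{equation}
Both terms on the left are nonnegative, because $\xi\perp N$. Fix $t$ and let
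$\mu=1+\max_{|s|\le|t|}\|C\xi(s)\|$, which is finite by continuity of $u$. For
$|s|\le|t|$, (\ref{energy}) gives
\[
q(\xi(s))\lesssim\mu,\qquad\|v(s)\|^2\lesssim\mu,\qquad\text{and so}\quad
\|\xi(s)\|^2\lesssim t^2\mu .
\]
Now (\ref{garding}) yields $\mu^2\lesssim(1+t^2)\mu$. Hence
$\|u(t)\|\le\mu\lesssim1+t^2$ and $\|v(t)\|\lesssim1+|t|$.
\end{proof}

\subsection{The linearized system in Hamiltonian form}\label{sec-ham}

Let $w=1/\Phi''(\rho_0)\approx\rho_0^{2-\gamma_0}$ in $\Omega$. Since $w$ is
bounded, $X_1$ embeds in $L^2(\Omega)$. We identify $\xi\in Y$ with the field
$\xi_r\mathbf{e}_r+\xi_z\mathbf{e}_z$ and set
\[
\sigma_\xi=-\nabla\cdot(\rho_0\xi),\qquad Z=\{\xi\in Y\mid\sigma_\xi\in X_1\},
\qquad D(B)=D(B_1)=AZ.
\]
The divergence is taken in distributions on $\mathbb{R}^3$; Remark
\ref{rem-domain} shows that the other usual choices give the same operator. For
$\xi\in Z$, both $\sigma_\xi$ and $\rho_0\xi$ are compactly supported $L^2$
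functions, so
\begin{equation}
\int\sigma_\xi g\,dx=\int\rho_0\,\xi\cdot\nabla g\,dx\qquad
\text{for all }g\in H^1_{loc}(\mathbb{R}^3). \label{weak}
\end{equation}
The operator $C=BA$, that is $C\xi=(\sigma_\xi,-\beta\xi_r)$ on $Z$, is closed and
densely defined, and $R(C)=R(B)$.

As $\Upsilon=2\omega_0\beta>0$ on $[0,R_0]$, we have $A_1\approx\rho_0$. We may
therefore norm $X$ by $\|u\|^2=\int(\Phi''(\rho_0)\sigma^2+A_1v_\theta^2)\,dx$. Then
\[
\langle\mathbb{L}u,u'\rangle=(Su,u'),\qquad S=I-G,\qquad
G(\sigma,v_\theta)=(wU_\sigma,0).
\]
It follows that $B'\mathbb{L}=C^*S$, domains included, so
$\mathbf{JL}=\mathcal{A}$. The operator $G$ is self-adjoint and compact, because
$|x-y|^{-1}$ is a symmetric kernel in $L^2(\Omega\times\Omega)$. By (\ref{weak}),
\[
(Gu,C\xi)=\int\rho_0\,\xi\cdot\nabla U_\sigma\,dx .
\]
Since $|x|^{-2}$ is locally integrable, Young's inequality gives
$\|\nabla U_\sigma\|_{L^2(\Omega)}\lesssim\|\sigma\|_{L^2}$, and (\ref{H}) follows.
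Thus Proposition \ref{abstract} applies to (\ref{lin}). As
$A_1\beta^2=\Upsilon\rho_0$, its quadratic form is
\begin{equation}
q(\xi)=\langle L\sigma_\xi,\sigma_\xi\rangle+\int\Upsilon\rho_0\,\xi_r^2\,dx .
\label{q}
\end{equation}

\subsection{Accessible density perturbations}

Extend $\omega_0$ to a $C^1$ function on $[0,\infty)$, so that (\ref{steady})
defines $h\in C^1(\mathbb{R}^3)$. In $\Omega$ we have $\nabla\rho_0=w\nabla h$, which
tends to zero at $\partial\Omega$. Together with (\ref{vacuum}) this gives
$\rho_0\in C_c^1(\mathbb{R}^3)$, and consequently $h\in C^2(\mathbb{R}^3)$. Moreover,
\begin{equation}
|\nabla h|\gtrsim1\ \text{ near }\partial\Omega,\qquad
\rho_0/w=P'(\rho_0)\to0\ \text{ at }\partial\Omega. \label{bdry}
\end{equation}
Indeed, $h\approx\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$ by
(\ref{vacuum}). The lower bound follows from the mean value theorem on the segment
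to a nearest boundary point and the uniform continuity of $\nabla h$.

\begin{lemma}\label{range}
$R(B_1)=X_0$. More precisely, each $\sigma\in X_0$ equals $\sigma_\xi$ for some
$\xi\in Z$ with $\|\xi\|_Y\lesssim\|\sigma\|_{X_1}$.
\end{lemma}

\begin{proof}
Taking $g=1$ in (\ref{weak}) gives $R(B_1)\subset X_0$. For
$g\in C^1(\mathbb{R}^3)$, the divergence of the $C^1_c$ field $g^2\rho_0\nabla h$ has
integral zero. Hence, with $M$ independent of $g$,
\[
\int_\Omega w|\nabla h|^2g^2\,dx
=-\int_\Omega\rho_0\big(g^2\Delta h+2g\nabla h\cdot\nabla g\big)dx
\le M\int_\Omega\rho_0\big(g^2+|\nabla g|^2\big)dx .
\]
By (\ref{bdry}), $w|\nabla h|^2-M\rho_0\gtrsim w$ outside some smooth connected
open set $\Omega'\Subset\Omega$. Therefore
\[
\int_\Omega wg^2\,dx\lesssim\int_\Omega\rho_0|\nabla g|^2\,dx+\int_{\Omega'}g^2\,dx .
\]
Subtract from $g$ its mean $g_{\Omega'}$ over $\Omega'$. The ordinary Poincar\'e
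inequality on $\Omega'$, where $\rho_0\gtrsim1$, then gives
\begin{equation}
\int_\Omega w(g-g_{\Omega'})^2\,dx\lesssim\int_\Omega\rho_0|\nabla g|^2\,dx .
\label{HP}
\end{equation}
For $\sigma\in X_0$ and axi-symmetric $g$, it follows that
\[
\Big|\int\sigma g\,dx\Big|=\Big|\int\sigma(g-g_{\Omega'})\,dx\Big|
\lesssim\|\sigma\|_{X_1}\|\nabla g\|_Y .
\]
The Riesz representation theorem provides $\xi\in Y$ with
$\|\xi\|_Y\lesssim\|\sigma\|_{X_1}$ and $\int\sigma g=\int\rho_0\xi\cdot\nabla g$ for
these $g$. Averaging over rotations extends the identity to all $g\in C^1$, so
$\sigma=\sigma_\xi$.
\end{proof}

The next lemma will be used to conclude that a function on $\Omega$ with
$\partial_zf=0$ depends on $r$ alone.

\begin{lemma}[Lichtenstein]\label{sections}
Every nonempty section $\{z\mid\rho_0(r,z)>0\}$ is an interval.
\end{lemma}

\begin{proof}
Call $(r,a,b)$ a chord if $(a,b)$ is a component of $\{z\mid\rho_0(r,z)>\tau\}$ for
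some $\tau\ge0$. By (\ref{steady}), $U=U_{\rho_0}$ has the same value at both ends
of a chord. So the continuous function
\[
\Gamma(r,a,b)=\int_0^1\partial_zU\big(r,a+s(b-a)\big)\,ds
\]
vanishes on chords. Translate in $z$ so that the supremum of $a+b$ over all chords
is zero. By compactness, $\Gamma(r_1,-b_1,b_1)=0$ for some $r_1,b_1\ge0$. Since
every chord has $a\le-b$,
\begin{equation}
z>0,\ \rho_0(r,z)>\tau\ge0\quad\Longrightarrow\quad
\rho_0(r,\cdot)>\tau\ \text{ on }[-z,z]. \label{chord}
\end{equation}
Let $y^*$ be the mirror image of $y$ in the plane $z=0$. By (\ref{chord}),
$f(y)=\rho_0(y^*)-\rho_0(y)\ge0$ for $y_3>0$. Let $x$ be the point with Cartesian
coordinates $(r_1,0,b_1)$. Then $\Gamma(r_1,-b_1,b_1)$ equals $(U(x)-U(x^*))/2b_1$
if $b_1>0$, and $\partial_zU(x)$ if $b_1=0$. In both cases
\[
0=\Gamma(r_1,-b_1,b_1)
=-\int_{y_3>0}\frac{2y_3f(y)\,dy}{|x-y|\,|x^*-y|\,(|x-y|+|x^*-y|)} .
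\]
Thus $f=0$, so $\rho_0$ is even in $z$, and (\ref{chord}) with $\tau=0$ proves the
lemma.
\end{proof}

\subsection{The reduced functional and the count of unstable modes}

For $f\in L^2_{\rho_0}$, let $\bar f(r)=\Sigma(r)^{-1}\int\rho_0f\,dz$ be the
vertical mean. The map $f\mapsto\bar f$ is the orthogonal projection onto functions
of $r$, both for the weight $\rho_0$ and for the weight $\Upsilon\rho_0$.

\begin{lemma}\label{reduce}
The form $\mathcal{K}$ is bounded on $X_0$, and for all $\xi\in Z$
\begin{equation}
q(\xi)=\langle\mathcal{K}\sigma_\xi,\sigma_\xi\rangle
+\int\Upsilon\rho_0(\xi_r-\bar\xi_r)^2\,dx . \label{pyth}
\end{equation}
For each $\sigma\in X_0$, the last integral can be made arbitrarily small by a
choice of $\xi\in Z$ with $\sigma_\xi=\sigma$.
\end{lemma}

\begin{proof}
Let $\xi\in Z$ and $\sigma=\sigma_\xi$. Taking $g=\int_r^\infty\varphi(s)\,ds$ in
(\ref{weak}), with $\varphi\in C_c^\infty(0,\infty)$ arbitrary, we find
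$m_\sigma=-r\Sigma\bar\xi_r$ almost everywhere. Hence
\[
2\pi\int_0^{R_0}\Upsilon\frac{m_\sigma^2}{r\Sigma}\,dr
=\int\Upsilon\rho_0\,\bar\xi_r^{\,2}\,dx\lesssim\|\xi\|_Y^2 .
\]
With Lemma \ref{range}, this shows that $\mathcal{K}$ is bounded on $X_0$. With
(\ref{q}) and Pythagoras' theorem, it gives (\ref{pyth}).

Now fix $\sigma\in X_0$ and, by Lemma \ref{range}, some $\xi\in Z$ with
$\sigma_\xi=\sigma$. Let $D=\{(r,z)\mid r>0,\ \rho_0(r,z)>0\}$. For
$\psi\in C_c^\infty(D)$, the field
\[
\eta=\frac{1}{r\rho_0}(\partial_z\psi,-\partial_r\psi)\in Z
\]
satisfies $\sigma_\eta=0$ and $\bar\eta_r=0$. If $f\in L^2_{\rho_0}$ is orthogonal
to all such $\eta_r$, then $\partial_zf=0$ in $\mathcal{D}'(D)$. By Lemma
\ref{sections}, $f$ is then a function of $r$, so it is orthogonal to
$\xi_r-\bar\xi_r$. Consequently $\xi_r-\bar\xi_r$ lies in the closure of the
subspace $\{\eta_r\}$ of $L^2_{\rho_0}$. Replacing $\xi$ by $\xi-\eta$ for a
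suitable $\eta$ proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{abstract}, Section \ref{sec-ham} and Lemmas \ref{range} and
\ref{reduce}, it remains to check that $n^-(q)=n^-(\mathcal{K}|_{X_0})$. Let
$\xi^1,\dots,\xi^n\in Z$ and $\sigma_i=\sigma_{\xi^i}$. Polarizing (\ref{pyth}) gives
\[
q(\xi^i,\xi^j)=\langle\mathcal{K}\sigma_i,\sigma_j\rangle
+\int\Upsilon\rho_0(\xi^i_r-\bar\xi^i_r)(\xi^j_r-\bar\xi^j_r)\,dx .
\]
The last term is a positive semidefinite matrix, so
$n^-(q)\le n^-(\mathcal{K}|_{X_0})$. For any given $\sigma_1,\dots,\sigma_n\in X_0$,
Lemma \ref{reduce} lets us choose the $\xi^i$ so that this matrix is arbitrarily
small. This gives the reverse inequality.
\end{proof}

The corollary follows at once. If $\mathcal{K}\ge0$ on $X_0$, then $E^c=\mathbf{X}$
and the group grows at most quadratically. Otherwise $\mathbf{JL}$ has a positive
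eigenvalue.

We end with two remarks on the formulation, which are not used in the proof. Put
$\alpha=1/(\gamma_0-1)>1$.

\begin{remark}\label{rem-mass}
By (\ref{vacuum}), $\Sigma(r)\lesssim(R_0-r)^\alpha$. If $\sigma\in X_1$ has nonzero
mass, then $m_\sigma(R_0)\ne0$ and the integral in (\ref{K}) diverges. So $X_0$ is
exactly the set on which $\mathcal{K}$ is finite.
\end{remark}

\begin{remark}\label{rem-domain}
Our $B_1$ lies between the minimal divergence (the closure from $C_c^\infty(\Omega)$)
and the maximal one (taken in $\mathcal{D}'(\Omega)$), and these two coincide. To
see this, let $\chi$ be smooth with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on
$[2,\infty)$, and put $\chi_\varepsilon=\chi(h/\varepsilon)$ in $\Omega$. Since
$\rho_0\approx h^\alpha$,
\[
\int_\Omega\rho_0|\nabla\chi_\varepsilon|^2
\lesssim\varepsilon^{\alpha-2}\int_{\Omega\cap\{h<2\varepsilon\}}|\nabla h|^2
=-\varepsilon^{\alpha-2}\int_\Omega\min(h,2\varepsilon)\,\Delta h
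\lesssim\varepsilon^{\alpha-1}\to0 .
\]
Truncating a function to make it bounded, multiplying by $\chi_\varepsilon$ and
mollifying, we see that the minimal and maximal gradients from $X_1^*$ to $Y$ agree.
Their duals are the maximal and minimal divergences.
\end{remark}

\end{document}
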